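\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}

\newcommand{\qed}{\hfill$\Box$}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cT}{{\cal T}}
\newenvironment{proof}{\noindent {\bf Proof.}}{\qed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\parskip 0.1in
\parindent 0em

\title{{\bf Subquadratic Graph Exploration with a Map Oracle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A deterministic mobile agent must visit every node of an anonymous port-numbered $n$-node graph and stop. Before it starts, it receives a binary string, called advice, from a {\em map oracle}, which sees the graph but not the position of the agent. Gorain and Pelc showed that $O(n\log n)$ bits of such advice permit exploration in time $O(n^2)$. They stated that no amount of advice yields a smaller order of time, and asked for the smallest advice that yields time $O(n^2)$.

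We show that the quadratic barrier does not exist. With a map oracle, every graph can be explored in time $O((n\log n)^{3/2})$. This is optimal up to the logarithmic factor: some regular hamiltonian graphs require time $\Omega(n^{3/2})$, whatever the advice.

We also reduce the advice sufficient for time $O(n^2)$ from $O(n\log n)$ to $O(n)$ bits. If the time is relaxed to $O(n^2\log n)$, the smallest advice drops to $2\log n\pm O(\log\log n)$ bits.

{\bf Keywords:} graph exploration, mobile agent, anonymous graph, advice, map oracle
\end{abstract}

\section{Introduction}

An agent that holds a map of a network, and knows where it stands, can visit all nodes in linear time by walking around a spanning tree. If nodes cannot be told apart and the agent does not know where it stands, the map is much harder to use. The obvious remedy is to try all $n$ possible positions, which takes quadratic time. This paper is about doing better.

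We use the model of Gorain and Pelc \cite{GP}. A {\em graph} $G=(V,E)$ is simple, connected and undirected, and has $n\ge 2$ nodes without labels. At a node of degree $d$, the incident edges carry distinct port numbers $0,\dots,d-1$. The agent sees the degree of its current node and, after each move, the port of arrival. Hence it can always retrace its steps. It cannot mark nodes, and its local computations are free. It {\em explores} $G$ if it visits all nodes and stops, and the {\em time} is the number of its moves.

The input of the agent is a binary string called {\em advice}, whose length is its {\em size}. A {\em map oracle} chooses the advice as a function of the port-numbered graph, and this one string must work from all starting nodes. An {\em instance oracle} may also take the starting node into account. Thus upper bounds for the map oracle, and lower bounds for the instance oracle, apply to both. We write $\log$ for the binary logarithm. We study the following question.
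\begin{quotation}
How fast can an agent advised by a map oracle explore all $n$-node graphs, and how much advice does it need for quadratic time?
\end{quotation}

\subsection{Our results}

Our main result is that a map oracle permits exploration in time $O((n\log n)^{3/2})$ (Theorem~\ref{th:main}). The previous bound was $O(n^2)$ \cite{GP}. We complement it with the lower bound $\Omega(n^{3/2})$, valid for advice of any size, even on regular hamiltonian graphs (Theorem~\ref{th:ham}). Hence the optimal exponent is $3/2$.

We then turn to the size of advice. We show that $O(n)$ bits suffice for time $O(n^2)$ (Theorem~\ref{th:linear}), where the previous bound was $O(n\log n)$. No smaller order of time is possible with linear advice. For time $O(n^\alpha\log n)$, where $2\le\alpha\le4$, the smallest advice has size $(4-\alpha)\log n\pm O(\log\log n)$ for both oracles (Theorem~\ref{th:log}). We do not determine the smallest advice for time exactly $O(n^2)$: our bounds are $2\log n-O(1)$ and $O(n)$.

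These results conflict with the lower bounds stated in \cite{GP} for the map oracle, so we explain the discrepancy, using the numbering of the arXiv version. Those bounds rest on a result of Borodin, Ruzzo and Tompa \cite{BRT}: if a port sequence visits some node rarely, then there is a two-fold cover of the graph in which it misses a copy of this node. The cover depends on the sequence, but in \cite{GP} it is fixed before the sequence is chosen. The failure can be seen directly. Theorem~3.1 of \cite{GP} asserts that time $\Omega(n^2)$ is needed from one of $O(\sqrt n)$ specified starting nodes, whereas trying these nodes in turn takes time $O(n^{3/2})$.

Our Theorem~\ref{th:main} shows that no other graph can replace the one used there. It disproves the quadratic lower bounds of \cite[Theorems 3.1 and 4.1]{GP}. The lower bound $n^\delta$, for $\delta<1/3$, on the advice needed for time $O(n^2)$ \cite[Corollary 3.1]{GP} relies on the same step. Its proof would give time $n^{2+\Omega(1)}$, contrary to Theorem~\ref{th:log}, so this bound should be regarded as unproved. We use no lower bound from \cite{GP}.

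\subsection{Related work}

An agent that knows a bound on $n$ can explore in polynomial time \cite{AKLLR,Re}. Pattanayak \cite{Pa} showed that the optimal time in this setting lies between $\Omega(n^4)$ and $O(n^4\log n)$. His lower bound uses the linear algebra argument of \cite{BRT}. For randomized agents, the Metropolis walk covers every graph in expected time $O(n^2\log n)$ \cite{Ko,NOSY}. Section~\ref{sec:log} adapts these known arguments, together with the derandomization of \cite{AKLLR}, to advice. Exploration with advice has also been studied for trees \cite{FIP2} and for graphs with labeled nodes \cite{BFU}. We know of no earlier improvement of the two upper bounds of \cite{GP} discussed above.

Several of our tools come from elsewhere. Symmetries of anonymous graphs are described by coverings \cite{An,YK}, and Lemma~\ref{lem:set} is in the spirit of Moore's refinement of the states of an automaton \cite{Mo}. The random perturbation in Lemma~\ref{lem:steer} is the noise of the binary tree mechanism from differential privacy \cite{CSS,DNPR}. One estimate in that proof is the usual argument for the level-1 inequality \cite{OD}. Fraigniaud, Ilcinkas and Pelc \cite{FIP1} built spanning trees in which one of the two ports of each edge is small on average, and Lemma~\ref{lem:tree} is a rooted version of their result. They also hid nodes in subdivided edges, as we do in Proposition~\ref{prop:linlb}. Finally, we use fingerprints modulo a prime, as in \cite{KR}.

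\section{Exploration with logarithmic advice}\label{sec:log}

We begin with the range of times in which very little advice is needed. In a {\em Metropolis step} from a node $v$, the agent takes a uniformly random port and arrives at a node $w$. It stays there with probability $\min(1,\deg v/\deg w)$, and otherwise returns to $v$.

\begin{proposition}[\cite{NOSY}; see {\cite[Lemma 1]{Ko}}]\label{prop:met}
For any nodes $u,v$ of an $n$-node graph, a walk of $12n^2$ Metropolis steps from $u$ visits $v$ with probability at least $1/2$.
\end{proposition}

\begin{lemma}\label{lem:logub}
For every rational $\alpha\in[2,4]$, advice of size $(4-\alpha)\log n+O(\log\log n)$ from a map oracle permits exploration in time $O(n^\alpha\log n)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the least power of 2 with $\nu\ge n$, and let $\ell=\lceil4\nu^{\alpha-2}\log\nu\rceil$. A {\em seed} is a sequence of $12\nu^2\ell$ pairs of integers from $\{0,\dots,\nu!-1\}$. Given a pair $(a,b)$, the agent at $v$ takes port $a\bmod\deg v$, and stays at the node $w$ reached if and only if $(b\bmod\deg w)<\deg v$. A uniformly random seed thus produces the Metropolis walk in every graph with at most $\nu$ nodes.

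Call a seed {\em good} for such a graph if it visits all nodes from every starting node. By Proposition~\ref{prop:met}, a random seed fails to be good with probability at most $\nu^22^{-\ell}\le2^{-\ell/2}$. There are at most $2^{c\nu^2\log\nu}$ port-numbered graphs with at most $\nu$ nodes, for a constant $c$. Let $s=\lceil c\nu^{4-\alpha}\rceil$, so that $s\ell/2>c\nu^2\log\nu$. By the union bound, some list of $s$ seeds contains a good seed for each of these graphs.

The advice consists of $\log\nu$ and the index of a good seed in the lexicographically first such list. The agent computes the list and follows this seed, making at most $24\nu^2\ell$ moves.
\end{proof}

All our lower bounds are built from the complete bipartite graph $B_d$ with nodes $a_i,b_j$, for $i,j\in\mathbb Z_d$, in which the edge $a_ib_j$ has port $i+j\bmod d$ at both ends.

\begin{lemma}\label{lem:loglb}
Let $n=4d+1$, where $d\ge2$. If advice of size at most $b$ from an instance oracle permits exploration of all $n$-node graphs in time $T$, then $2^{b+1}T>d^2(d-1)^2$.
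\end{lemma}

\begin{proof}
Suppose not. For each of the fewer than $2^{b+1}$ advice strings, consider the first (at most) $T$ moves of the agent in $B_d$ from $a_0$. Some edge $e=uv$ is traversed fewer than $(d-1)^2$ times in all these walks together.

Fix a spanning tree of $B_d$. Let $x$ assign an element of $\mathbb F_2$ to every edge, and 0 to the edges of the tree. This leaves $(d-1)^2$ free variables. Define a graph on $V(B_d)\times\mathbb F_2$ by replacing each edge $pq$ with the two edges $(p,\epsilon)(q,\epsilon+x_{pq})$, for $\epsilon\in\mathbb F_2$, keeping the ports. It is connected if $x\ne0$. An agent starting at $(a_0,0)$ makes the same observations as in $B_d$, and hence takes the same ports.

Whenever one of these walks traverses a copy of $e$, this copy has an end $(u,\epsilon)$, where $\epsilon$ is a linear function of $x$. There are fewer such functions than variables, so all of them vanish at some $x\neq0$. For this $x$, no walk traverses the copy of $e$ at $(u,1)$. Subdivide this copy by a new node. In the resulting $n$-node graph, no advice string leads to the new node within $T$ moves, a contradiction.
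\end{proof}

The two lemmas give the following theorem. As in \cite{GP}, lower bounds are claimed for infinitely many $n$.

\begin{theorem}\label{th:log}
For every rational $\alpha\in[2,4]$ and for both oracles, the smallest advice permitting exploration in time $O(n^\alpha\log n)$ has size $(4-\alpha)\log n\pm O(\log\log n)$. Time $O(n^2)$ requires advice of size at least $2\log n-O(1)$.
\end{theorem}

\section{Fast exploration}

Our starting point is the algorithm of \cite[Proposition 3.1]{GP}, in the following form.

\begin{proposition}\label{prop:try}
Suppose that the agent knows a port-numbered spanning tree of $G$, and a set of $k$ nodes of this tree that contains its position. Then it can explore $G$ in time $O(kn)$.
\end{proposition}

\begin{proof}
For each of the $k$ nodes, the agent follows the ports of a tour of the tree from this node, as long as they exist, and then retraces its steps. One of these tours visits all nodes.
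\end{proof}

We first show that every graph either has a small set of nodes that is easy to recognize, or is highly symmetric. We then prove a general lemma about steering many tokens by common instructions. In the first case the lemma brings the agent to the small set, where Proposition~\ref{prop:try} is fast enough. In the second case it gives exploration directly.

\subsection{Recognizable sets of nodes}

A {\em dart} is a pair $(v,i)$, where $i$ is a port at $v$. If this port leads to $w$, which is entered by port $j$, then $(w,j)$ is the {\em reverse} dart, and the {\em type} of $(v,i)$ is $(\deg v,i,j,\deg w)$. A {\em route} is a finite sequence of types. A node $v$ {\em admits} a route $P$ if there is a walk from $v$ whose darts have the types listed in $P$. This walk is unique, and $vP$ denotes its end.

The reversed walk follows a route $\overline P$ that depends only on $P$. Hence the map $v\mapsto vP$ is injective. In at most $2|P|$ moves, the agent can check whether its current node admits $P$ and come back.

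A partition of $V$ into classes is {\em symmetric} if, for every class $F$ and every type $\tau$, either no node of $F$ admits $\tau$, or all do and $F\tau$ is a class. Nodes of one class then have the same degree and admit the same routes. Since $G$ is connected, all classes have the same size.

\begin{lemma}\label{lem:set}
There are a nonempty set $X\subseteq V$ and routes $P_1,\dots,P_k$ of total length at most $8\sqrt n$, such that membership of a node in $X$ is determined by which of these routes it admits, and one of the following holds:

(a) $|X|\le\sqrt n$;

(b) $X$ is a class of a symmetric partition with at most $\sqrt n$ classes.
\end{lemma}

\begin{proof}
A route {\em splits} a set if some but not all of its nodes admit it. Let $X_0=V$ and $\ell_0=0$. Given $X_i$ with $|X_i|>\sqrt n$, put $\ell_{i+1}=\ell_i+2n/|X_i|$. If some route of length at most $\ell_{i+1}$ splits $X_i$, call it $P_{i+1}$ and let $X_{i+1}$ be the smaller of the two parts. The process ends with a set $X=X_k$. The sizes at least halve at each step. So $\ell_i\le4n/|X_{i-1}|$ for $1\le i\le k$, and the sum of these numbers is at most $8\sqrt n$.

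Suppose that (a) fails, and let $q=\lfloor n/|X|\rfloor$. Then no route of length at most $\ell_k+2q$ splits $X$. For $t\le q$, let $\cF_t$ be the family of sets $XQ$, where $Q$ is a route of length at most $t$ admitted by the nodes of $X$. All these sets have size $|X|$.

{\bf Claim:} Any two sets in $\cF_q$ are equal or disjoint.

Suppose that $xQ=x'Q'$, where $x,x'\in X$. Then $x$ admits $Q\overline{Q'}$, and hence so does every $y\in X$. Let $y'=yQ\overline{Q'}$. The route $Q\overline{Q'}P_i$ does not split $X$, so $y'$ admits $P_i$ if and only if $x'$ does. Hence $y'\in X$ and $yQ=y'Q'\in XQ'$. Thus $XQ\subseteq XQ'$, which proves the claim.

It follows that $|\cF_q|\le q$, so $\cF_t=\cF_{t+1}$ for some $t<q$. Let $F=XQ\in\cF_t$, with $|Q|\le t$, and let a node of $F$ admit a type $\tau$. The route $Q\tau$ does not split $X$, so all nodes of $F$ admit $\tau$, and $F\tau\in\cF_t$. By connectivity, $\cF_t$ covers $V$. It is the partition required in (b).
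\end{proof}

We fix this set $X$ for the rest of the section. Checking the routes $P_1,\dots,P_k$ is called the {\em test}. It takes $O(\sqrt n)$ moves and tells the agent whether it is in $X$.

\subsection{Steering all starting positions at once}

A {\em switch system} consists of a set $\Omega$ of $M\ge2$ {\em states} and a finite family of {\em switches}. A switch $g$ has a permutation $x\mapsto xg$ of $\Omega$, a nonempty {\em active set} $A_g\subseteq\Omega$, and an integer {\em cost} $c_g\ge1$. The permutation fixes all states outside $A_g$. For every switch there is a switch with the inverse permutation, the same active set and the same cost.

A {\em schedule} $w$ is a finite sequence of switches. Place a token on each state and apply these switches in order. Each token has its own clock, which advances by $c_g$ whenever $g$ is applied while this token is in $A_g$. Let $T_w(x,z)$ be the clock value of the token starting at $x$ when it is first at $z$. In particular, $T_w(z,z)=0$.

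Fix distinct {\em targets} $z_1,\dots,z_r\in\Omega$. A {\em tour} from $x$ is a sequence of switches $g_1,\dots,g_L$ with two properties. First, the states $y_0=x$ and $y_i=y_{i-1}g_i$ include $z_1,\dots,z_r$ in this order. Second, no pair $(y_{i-1},g_i)$ occurs more than twice. If each switch $g$ occurs $L_g$ times, the {\em weight} of the tour is
\[
\sum_g c_g\,|A_g|\sqrt{\lambda_gL_g},\qquad\text{where }\lambda_g=\ln\frac{eM}{|A_g|}\ge1.
\]
A tour serves a single token. The next lemma serves all of them at once, and the square root in the weight is the source of our gain.

\begin{lemma}\label{lem:steer}
Suppose that all costs are at most $\theta$ and that from every state there is a tour of weight at most $\kappa$. Then some schedule $w$ satisfies, for all $x\in\Omega$ and all $j\le r$,
\[
T_w(x,z_j)=O\left(\kappa\log(2r)\sqrt{\log M}+\theta\log M\right).
\]
\end{lemma}

The idea is to give each pair (token, target) a random handicap, to take the best schedule under these handicaps, and to ask which pair is the bottleneck. Applying a switch preserves the distribution of the handicaps and changes the optimum only slightly. So the probability of being the bottleneck varies slowly along a tour. Hence a token that starts on its target is sometimes the bottleneck, and this forces the optimum to be as small as the handicaps.

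\begin{proof}
{\bf The optimum under handicaps.}
We consider only schedules for which all values $T_w(x,z_j)$ are finite. They exist, because the tokens can be served one after another. For a real array $\eta=(\eta_{x,j})$, where $x\in\Omega$ and $j\le r$, define
\[
D_w(\eta)=\theta\ln\sum_{x,j}\exp\frac{T_w(x,z_j)+\eta_{x,j}}{\theta},\qquad D(\eta)=\min_wD_w(\eta).
\]
The minimum is attained because clock values are nonnegative integers. Each $D_w$ is 1-Lipschitz in the maximum norm. Hence so is $D$, and $D$ is differentiable almost everywhere. If $D$ is differentiable at $\eta$ and $w$ is optimal for $\eta$, then $D_w-D$ has a minimum at $\eta$. So the gradient of $D$ at $\eta$ is the probability vector
\begin{equation}\label{eq:pi}
\pi_{x,j}(\eta)=\exp\frac{T_w(x,z_j)+\eta_{x,j}-D(\eta)}{\theta}.
\end{equation}
For $A\subseteq\Omega$, write $\pi_A=\sum_{x\in A}\sum_j\pi_{x,j}$.

For a switch $g$, define $\eta^g$ by $\eta^g_{xg,j}=\eta_{x,j}$. Let $D$ be differentiable at $\eta$ and $\eta^g$, and let $w$ be optimal for $\eta^g$. The schedule $gw$ satisfies $T_{gw}(x,z)\le c_g{\bf 1}[xg\in A_g]+T_w(xg,z)$. Since $c_g\le\theta$, we get
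\[
D(\eta)\le D(\eta^g)+\theta\ln\left(1+(e^{c_g/\theta}-1)\pi_{A_g}(\eta^g)\right)\le D(\eta^g)+2c_g\pi_{A_g}(\eta^g).
\]
The inverse switch gives the same inequality with $\eta$ and $\eta^g$ exchanged. Thus $\Phi_g=D(\eta)-D(\eta^g)$ satisfies
\begin{equation}\label{eq:lip}
|\Phi_g|\le2c_gf_g,\qquad\text{where }f_g=\max\left(\pi_{A_g}(\eta),\pi_{A_g}(\eta^g)\right)\le1.
\end{equation}

{\bf Random handicaps.}
Let $h=\lceil\log r\rceil+1$. For each level $a=0,\dots,h-1$, cut $[r]=\{1,\dots,r\}$ into consecutive {\em intervals} of length $2^a$, the last one possibly shorter. Intervals of different levels are regarded as distinct. Every $j$ lies in exactly $h$ intervals, and every suffix of $[r]$ is a disjoint union of at most $h$ intervals. Take independent standard Gaussian variables $\xi_{x,I}$, one for each state $x$ and interval $I$, and put
\[
\eta_{x,j}=\sigma\sum_{I\ni j}\xi_{x,I},\qquad\text{where }\sigma=24\kappa\sqrt h.
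\]
The array $\eta$ has a density, since the intervals of level 0 are singletons. Moreover, $\eta^g$ has the same distribution as $\eta$.

For $S\subseteq[r]$, let $u(x,S)=\sum_{j\in S}\E\,\pi_{x,j}(\eta)$. Let $U=\max_xu(x,[r])$. Then $U\ge1/M$ and $\E f_g\le2|A_g|U$. Gaussian integration by parts, applied to the Lipschitz function $D$, gives $\E[\xi_{x,I}D(\eta)]=\sigma u(x,I)$ and $\E[\xi_{x,I}D(\eta^g)]=\sigma u(xg,I)$. Therefore
\begin{equation}\label{eq:grad}
u(x,I)-u(xg,I)=\sigma^{-1}\E[\xi_{x,I}\Phi_g].
\end{equation}

Let $Y$ be a linear combination of the variables $\xi_{x,I}$ with variance at most $v^2$. For every $a>0$ we have $|Y|f_g\le avf_g+|Y|{\bf 1}[|Y|>av]$, and the last term has expectation at most $ve^{-a^2/2}$. Take $a=\sqrt{2\lambda_g}$, so that $e^{-a^2/2}=|A_g|/(eM)\le|A_g|U$. By (\ref{eq:lip}),
\begin{equation}\label{eq:level}
|\E[Y\Phi_g]|\le2c_gv\left(2\sqrt{2\lambda_g}+1\right)|A_g|U\le8c_gv\sqrt{\lambda_g}\,|A_g|U.
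\end{equation}

{\bf Following a tour.}
Choose $x$ with $u(x,[r])=U$, and a tour from $x$ of weight at most $\kappa$. Let $i_1<\dots<i_r$ be such that $y_{i_j}=z_j$. Each set $S_i=\{j:i_j\ge i\}$ is a suffix of $[r]$, and we fix its decomposition into at most $h$ intervals. Telescoping separately for each $j$, and then using (\ref{eq:grad}), we obtain
\[
U-\sum_ju(z_j,\{j\})=\sum_{i=1}^L\big(u(y_{i-1},S_i)-u(y_i,S_i)\big)=\frac1\sigma\sum_g\E[Y_g\Phi_g].
\]
Here $Y_g$ is the sum of $\xi_{y_{i-1},I}$ over all $i$ with $g_i=g$ and all $I$ in the decomposition of $S_i$. This sum has at most $hL_g$ terms, and no variable occurs in it more than twice. So its variance is at most $2hL_g$. By (\ref{eq:level}), the right-hand side above is at most $8\sqrt{2h}\,\kappa U/\sigma\le U/2$. Consequently,
\begin{equation}\label{eq:diag}
\E\sum_j\pi_{z_j,j}(\eta)\ge\frac U2\ge\frac1{2M}.
\end{equation}

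{\bf Choosing the schedule.}
Let $R=\sigma\sqrt{2h\ln(8M^3)}$. The array $\eta$ has at most $M^2$ entries, each of variance $\sigma^2h$. So the probability that some entry exceeds $R$ in absolute value is at most $1/(4M)$. The sum in (\ref{eq:diag}) never exceeds 1. Hence there is a point $\eta$ of differentiability, with all entries in $[-R,R]$, at which this sum is at least $1/(4M)$.

For some $j$ we then have $\pi_{z_j,j}(\eta)\ge1/(4M^2)$. Since $T_w(z_j,z_j)=0$, equation (\ref{eq:pi}) gives $D(\eta)\le R+\theta\ln(4M^2)$. A schedule $w$ that is optimal for $\eta$ therefore satisfies, for all $x$ and $j$,
\[
T_w(x,z_j)\le D(\eta)-\eta_{x,j}\le2R+\theta\ln(4M^2).
\]
As $R=24\kappa h\sqrt{2\ln(8M^3)}$, the lemma follows.
\end{proof}

\subsection{Subquadratic time}

In this subsection the advice is the whole map, which takes $O(|E|\log n)$ bits. From the map, the agent computes the set $X$, the test, and, by exhaustive search, a schedule satisfying Lemma~\ref{lem:steer} for one of the systems below. It then plays the role of one token, without knowing which. In both systems the agent always knows whether its state is in $A_g$. If so, it executes $g$ in at most $c_g$ moves, and otherwise it skips $g$. So its number of moves is bounded by the clock of its token.

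\begin{lemma}\label{lem:casea}
In case (a) of Lemma~\ref{lem:set}, the agent can explore $G$ in time $O(n^{3/2}\log n)$.
\end{lemma}

\begin{proof}
The states are all darts, together with a state $(v,*)$ for each $v\in X$. Thus $M\le n^2$. In state $(v,i)$, the agent is at $v$ and knows the type of the dart $(v,i)$. It begins by traversing port 0 and returning, which puts it in such a state. There are three kinds of switches, all of them involutions.
\begin{itemize}
\item For each pair of mutually reverse types, a {\em flip} exchanges every dart of these types with its reverse. These darts form its active set, and its cost is 1.
\item For each $0<i<d$, where $d$ is a degree occurring in $G$, a {\em rotation} exchanges $(v,0)$ and $(v,i)$ at all nodes $v$ of degree $d$. These darts form its active set. Its cost is 2, since the agent traverses the new dart and returns, to learn its type.
\item The {\em test switch} exchanges $(v,0)$ and $(v,*)$ for all $v\in X$. Its active set consists of all darts with port 0 and all states $(v,*)$. It is executed by running the test (or, from $(v,*)$, by probing port 0), so its cost is $O(\sqrt n)$.
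\end{itemize}
The only target is $(v^*,*)$, for a fixed $v^*\in X$.

A tour from a state at a node $v$ first goes to $(v,0)$, using at most one switch. It then follows a shortest path from $v$ to $v^*$. For each edge it rotates to the outgoing port, flips, and rotates back to port 0, omitting unnecessary rotations. It ends with the test switch.

Let $n_d$ and $k_d$ be the numbers of nodes of degree $d$ in $G$ and on the path, respectively. Every node of $G$ has at most three neighbors on a shortest path, so $dk_d\le3n$. We bound the contribution of each kind of switch to $\sum_gc_g|A_g|\sqrt{L_g}$.

There are fewer than $d$ rotations for degree $d$. Each has $2n_d$ active states, and together they are used at most $2k_d$ times. By the Cauchy--Schwarz inequality, rotations contribute at most $\sum_d4n_d\sqrt{2dk_d}=O(n^{3/2})$.

Let $m_\tau$ and $L_\tau$ be the numbers of darts of type $\tau$ in $G$ and taken by the path, respectively. Mutually reverse types have equally many darts, so flips contribute at most $2\sum_\tau m_\tau\sqrt{L_\tau}$. Let $k_{d,i}$ be the number of times the path leaves a node of degree $d$ by port $i$. The types beginning with $(d,i)$ have $n_d$ darts in total, and each of them has $L_\tau\le k_{d,i}$. Hence
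\[
\sum_\tau m_\tau\sqrt{L_\tau}\le\sum_dn_d\sum_{i<d}\sqrt{k_{d,i}}\le\sum_dn_d\sqrt{dk_d}=O(n^{3/2}).
\]
The test switch has at most $2n$ active states and is used at most twice, so it also contributes $O(n^{3/2})$.

Since $\lambda_g=O(\log n)$, Lemma~\ref{lem:steer} applies with $\kappa=O(n^{3/2}\sqrt{\log n})$, $r=1$ and $\theta=O(\sqrt n)$. The agent follows the resulting schedule until a test succeeds, which happens within $O(n^{3/2}\log n)$ moves. It is then in $X$, and it finishes in time $O(n^{3/2})$ by Proposition~\ref{prop:try}.
\end{proof}

\begin{lemma}\label{lem:caseb}
In case (b) of Lemma~\ref{lem:set}, the agent can explore $G$ in time $O((n\log n)^{3/2})$.
\end{lemma}

\begin{proof}
Let the partition have $N\le\sqrt n$ classes, each of size $K=n/N$. For each class there is a route of length less than $N$ that maps it onto $X$. The agent tries these routes in turn, running the test after each and returning if it fails. After $O(n)$ moves it is in $X$. From then on it always knows its class.

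The states are the nodes of $G$, and all of them are targets. For each class $F$ and each port $i$ at its nodes, there is a switch $g(F,i)$ of cost 1. Suppose that port $i$ leads from $F$ to the class $F'$, which is entered by port $j$. The switch moves the nodes of $F$ along port $i$. If $F'\ne F$, it also moves the nodes of $F'$ along port $j$. Its active set is $F\cup F'$, and its inverse is $g(F',j)$. Thus $|A_g|\le2K$ and $\lambda_g\le\ln(eN)$.

{\bf Claim:} There is a spanning tree whose edges can be oriented so that
\[
\sum_{F,i}\sqrt{e(F,i)}=O(\sqrt{nN}),
\]
where $e(F,i)$ is the number of its edges that leave a node of $F$ by port $i$.

We add edges in three stages. As the square root is subadditive, we may bound the contribution of each batch of edges separately.

First, choose $N-1$ pairs $(F,i)$ that connect all classes, and take all $K$ edges of each pair. This gives a forest with $K$ components, each containing one node of every class. The contribution is $(N-1)\sqrt K\le\sqrt{nN}$.

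Next, let $\Delta$ be the maximum degree and let $F$ be a class of nodes of degree $\Delta$. Suppose that the current forest has $c>4n/\Delta$ components, with $c>1$. At least $c/2$ of them have fewer than $\Delta/2$ nodes. Choose a node of $F$ in each of these. Since $G$ is simple, more than half of the ports of this node lead out of its component. Hence a single port $i$ leads out of the component at $c/4$ or more of the chosen nodes. Add a maximal subset of these edges that creates no cycle. This reduces the number of components by at least $c/8$ and contributes at most $\sqrt c$. Repeat until at most $4n/\Delta$ components remain. The total contribution is at most $\sqrt K\sum_{t\ge0}(7/8)^{t/2}=O(\sqrt K)$.

Finally, join the remaining components arbitrarily. This takes at most $4n/\Delta$ edges, and there are at most $N\Delta$ pairs $(F,i)$. By the Cauchy--Schwarz inequality, the contribution is at most $\sqrt{4nN}$. This proves the claim.

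Root the tree and order the targets as they first appear in a depth-first traversal. A tour from $x$ goes along the tree to the root and then performs this traversal, using $g(F,i)$ to leave a node of $F$ by port $i$. It uses each edge at most twice in each direction, so $\sum_g\sqrt{L_g}=O(\sqrt{nN})$. Its weight is therefore
\[
O\left(K\sqrt{\ln(eN)}\sqrt{nN}\right)=O\left(n^{3/2}\sqrt{\ln(eN)/N}\right)=O(n^{3/2}).
\]
Lemma~\ref{lem:steer}, with $M=r=n$ and $\theta=1$, gives a schedule in which every token visits all nodes by clock value $O((n\log n)^{3/2})$. The agent follows it until its clock reaches this bound or the schedule ends, and stops.
\end{proof}

Lemmas~\ref{lem:set}, \ref{lem:casea} and \ref{lem:caseb} imply our main result.

\begin{theorem}\label{th:main}
With advice from a map oracle, every $n$-node graph can be explored in time $O((n\log n)^{3/2})$, from every starting node.
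\end{theorem}

\subsection{Quadratic time with linear advice}

Proposition~\ref{prop:try} gives time $O(n^2)$ once the agent knows a port-numbered spanning tree, but such a tree may take $\Theta(n\log n)$ bits to describe. We let the oracle describe only the ports that lead towards the root. The agent then discovers the remaining ports itself.

In a rooted spanning tree, the edge between a non-root node $v$ and its parent has an {\em up-port} $p_v$ at $v$ and a {\em down-port} at the parent. Sums over $v$ below range over the non-root nodes.

\begin{lemma}\label{lem:tree}
For every node $\rho$ there is a spanning tree rooted at $\rho$ with $\sum_v\log(2+p_v)=O(n)$.
\end{lemma}

\begin{proof}
For $0\le t\le\lceil\log n\rceil$, choose a set $H_t$ of at most $n(t+1)/2^t$ nodes, such that every node outside $H_t$ of degree at least $2^t$ has a port smaller than $2^t$ leading to $H_t$. We take $H_0=V$ and $H_{\lceil\log n\rceil}=\emptyset$. For the other values of $t$, pick each node with probability $t/2^t$, and then add the nodes that violate the condition. The expected size is at most $nt/2^t+ne^{-t}$, so a suitable set exists.

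Start with the tree $\cT=\{\rho\}$. For $t=\lceil\log n\rceil-1,\dots,0$, process the nodes of $H_t$ one by one. If such a node $u_0$ is not yet in $\cT$, attach a shortest path $u_0,\dots,u_L$ from it to $\cT$. For the last edge, use the smallest port of $u_{L-1}$ that leads to $\cT$. The final tree is spanning, since $H_0=V$.

When this path is attached, $\cT$ contains $H_{t+1}$. Hence every node outside $\cT$ either has degree less than $2^{t+1}$ or has a port smaller than $2^{t+1}$ leading to $\cT$. The nodes $u_0,\dots,u_{L-2}$ have no neighbor in $\cT$, so all up-ports on the path are smaller than $2^{t+1}$. Thus the last two edges contribute at most $2(t+2)$ to the sum. Over all paths, this gives at most $\sum_t2(t+2)|H_t|=O(n)$.

A node $u_i$ with $i\le L-3$ contributes at most $\deg u_i$. Charge one unit to each of its neighbors. Such a neighbor is at distance at least 2 from $\cT$ before the path is attached, and at most 1 afterwards. So it is charged for only one path, and by at most three nodes of this path. The total charge is at most $3n$.
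\end{proof}

\begin{theorem}\label{th:linear}
Advice of size $O(n)$ from a map oracle permits exploration of every $n$-node graph in time $O(n^2)$.
\end{theorem}

\begin{proof}
Choose a root $\rho\in X$, and let $\cT$ be the tree from Lemma~\ref{lem:tree}. Order the children of each node by their down-ports.

{\bf Ranks.}
Let $v$ be a child of $u$. Consider the ports at $u$ whose edges have port $p_v$ at the other end. The {\em rank} of $v$ is the position of its down-port among them, in increasing order. An agent at $u$ that knows the up-ports and ranks of the children of $u$ can find their down-ports by probing all ports of $u$, in $O(n)$ moves.

Let $\gamma_v\ge1$ be the rank of $v$ minus the rank of its closest preceding sibling with the same up-port. If there is no such sibling, let $\gamma_v$ be the rank of $v$. For each $p$, at most $n$ darts of $G$ have port $p$, so $\sum_{v:\,p_v=p}\gamma_v\le n$. Using $\log y\le y$, we get
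\[
\sum_v\log\gamma_v\le\sum_v\frac{\gamma_v}{(p_v+1)^2}+2\sum_v\log(p_v+1)=O(n).
\]

{\bf Blocks.}
List the nodes of $\cT$ in breadth-first order, and cut the list into {\em blocks} of $\lceil\log n\rceil$ nodes, the last one possibly shorter. To {\em decode} a block means to learn the down-ports to all children of its nodes.

Suppose that all earlier blocks have been decoded. An {\em attempt} at the next block from a node $y$ treats $y$ as the root. For each node $u$ of the block in turn, the agent follows the down-ports of the path from $\rho$ to $u$, which are known or were computed earlier in this attempt. It probes all ports of the node reached, computes down-ports from the ranks, and returns to $y$. If a required port or rank does not exist, it returns to $y$ and the attempt fails. An attempt takes $O(n\log n)$ moves. Its result is correct if $y=\rho$ or, more generally, if $y$ admits the same routes as $\rho$.

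The result of an attempt can be read as an integer smaller than $n^n$, and it depends only on the block and on $y$. So each block has at most $n$ wrong results. The product of their differences from the correct result has at most $n^2\log n$ prime factors. Hence some prime with $O(\log n)$ bits divides none of these differences. This prime and the residue of the correct result form the {\em fingerprint} of the block. An attempt whose result does not match the fingerprint also fails. Thus an attempt that does not fail decodes the block.

{\bf The advice.}
It consists of the shape of the ordered tree $\cT$, the numbers $p_v$ and $\gamma_v$ in a self-delimiting code of logarithmic length, one bit per node marking $X$, the description of the test, and the fingerprints. The test takes $O(\sqrt n\log n)$ bits, and each other part takes $O(n)$ bits.

{\bf The algorithm.}
In the first phase, for each node $v$ of $\cT$, the agent tries to follow the up-ports of the path from $v$ to $\rho$, and then runs the test. If a port is missing or the test fails, it returns and takes the next $v$. The trial for its true starting node succeeds. So after $O(n^2)$ moves it is at some node $y_0\in X$.

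In the second phase, the agent considers the nodes $v\in X$, beginning with $v=\rho$. From $y_0$ it tries to follow the up-ports of the path from $v$ to $\rho$. If this is possible, it makes attempts at the successive undecoded blocks from the node reached, until an attempt fails. It then returns to $y_0$ and takes the next $v$. The phase ends when all blocks are decoded.

This happens at the latest for $v=y_0$, when the attempts are made from $\rho$. In case (a) of Lemma~\ref{lem:set}, at most $\sqrt n$ nodes $v$ are considered. In case (b), the node $y_0$ admits the same routes as $\rho$, so the first choice of $v$ decodes everything. In both cases, at most $\sqrt n$ attempts fail and $O(n/\log n)$ succeed. Hence the phase takes time $O(n^2)$.

The agent now knows $\cT$ with all its ports, and it finishes in time $O(n^2)$ by Proposition~\ref{prop:try}.
\end{proof}

The time in Theorem~\ref{th:linear} is optimal for linear advice. This is stated in \cite[Corollary 3.2]{GP}, and we give a short independent proof.

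\begin{proposition}\label{prop:linlb}
Let $n=3d$. If advice of size at most $b$ from an instance oracle permits exploration of all $n$-node graphs in time $T$, then $T\ge d^2/(e\,2^{(b+1)/d})$. In particular, $b=O(n)$ implies $T=\Omega(n^2)$.
\end{proposition}

\begin{proof}
Subdivide $d$ edges of $B_d$, each by a new node whose port 0 leads to the side of the nodes $a_i$. Start the agent at $a_0$. Given the advice and the $d$ times at which new nodes are first visited, we can replay the execution and recover the subdivided edges. Hence $2^{b+1}\binom Td\ge\binom{d^2}d\ge d^d$. The bound follows from $\binom Td\le(eT/d)^d$.
\end{proof}

\section{Exploration of hamiltonian graphs}

An instance oracle can guide the agent through a hamiltonian graph in $n-1$ moves. For a map oracle, these graphs already show that the exponent in Theorem~\ref{th:main} cannot be lowered.

Let $d\ge2$, and take disjoint copies $C_0,\dots,C_d$ of $B_d$. For each $p=0,\dots,d-1$, delete the edge $a_pb_0$, which has port $p$, from both $C_p$ and $C_{p+1}$. Then join the node $a_p$ of each of these two copies to the node $b_0$ of the other, with port $p$ at both ends. The resulting graph $G_d$ is $d$-regular and has $n=2d(d+1)$ nodes. Every edge has the same port at both ends.

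\begin{lemma}
The graph $G_d$ is hamiltonian.
\end{lemma}

\begin{proof}
Each copy loses one edge or two adjacent edges. In a complete bipartite graph with equal sides, these lie on a hamiltonian cycle. Choose such a cycle in each copy. The exchange of edges between $C_p$ and $C_{p+1}$ merges the cycle through $C_0,\dots,C_p$ with the cycle of $C_{p+1}$. After all exchanges, a single cycle remains.
\end{proof}

\begin{theorem}\label{th:ham}
For any advice given by a map oracle, every exploration algorithm takes time at least $n^{3/2}/7$ on the $n$-node hamiltonian graph $G_d$, from some starting node.
\end{theorem}

\begin{proof}
The advice is the same for all starting nodes. The agent always sees degree $d$ and always arrives by the port that it took. Hence it follows the same sequence of ports, of some length $T$, from every starting node. Run these $n$ executions simultaneously. Each port defines a permutation of the nodes, so the executions occupy distinct nodes at all times.

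Some port $p$ occurs at most $T/d$ times in the sequence. Only two edges join $C_0\cup\dots\cup C_p$ to the rest of the graph, and both have port $p$. So each occurrence of $p$ takes at most four executions across this cut, and other ports take none. Every execution must cross the cut, which gives $4T/d\ge n$. Since $n\le3d^2$, we obtain $T\ge nd/4\ge n^{3/2}/7$.
\end{proof}

\section{Conclusion}

With unrestricted advice from a map oracle, the optimal exploration time lies between $\Omega(n^{3/2})$ and $O((n\log n)^{3/2})$, both for arbitrary and for hamiltonian graphs. With linear advice it is $\Theta(n^2)$. About $2\log n$ bits are necessary and sufficient for time $O(n^2\log n)$.

We have not removed the factor $\log^{3/2}n$. It comes from the handicaps in Lemma~\ref{lem:steer}. The same noise is optimal in its original setting \cite{BDL}, which suggests, without proving it, that a different argument is needed. We also do not know whether time $n^{3/2+o(1)}$ is possible with $O(n\log n)$ bits of advice. Finally, the question of Gorain and Pelc remains open in its exact form, now with bounds $2\log n-O(1)$ and $O(n)$:

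Can a map oracle permit exploration in time $O(n^2)$ with advice of size $o(n)$?

\end{document}
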